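# Overcoming Free-Riding in General Lévy Bandit Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best and worst equilibrium payoffs of the strategic experimentation game, in the limit of frequent actions, when the risky arm follows an arbitrary Lévy process in each state. Hörner, Klein and Rady (2022) did so for a Brownian motion with Poisson good news. In general, efficiency is attainable if and only if either experimentation does not immediately push the belief strictly down, or no single piece of news lifts the belief from the planner's cutoff to above the single-agent cutoff. One scalar equation gives the best cutoff in all cases. This proves two conjectures of those authors and delimits a third. Strongly symmetric equilibria attain both extreme payoffs in the limit. The worst payoff is that of autarky, with one class of exceptions, for which we compute it.

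## 1 Introduction

This paper asks when non-Markovian equilibria eliminate free-riding in bandit games, with no restriction on the kind of news that the risky arm generates.

Hörner, Klein and Rady (2022), henceforth HKR, answer this question when risky payoffs are a Brownian motion plus a Poisson process whose arrivals are good news. With frequent actions, the best perfect Bayesian equilibrium (PBE) is efficient if the Brownian part is informative. Otherwise it is efficient exactly when arrivals are not too informative. The worst equilibrium yields the single-agent payoff, and strongly symmetric equilibria (SSEs) reach both bounds.

HKR close with three conjectures. First, an informative Brownian part should deliver efficiency whatever the jumps. Second, efficiency should hold in the breakdowns model of Keller and Rady (2015). Third, with jumps alone, efficiency should require that no jump lead from the planner's cutoff to above the single-agent cutoff.

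We solve the problem for every pair of Lévy processes. The first two conjectures are true. For processes with finitely many jumps, the third is true when the absence of news is discouraging, and false otherwise. We also find that the single-agent payoff is not always the worst equilibrium payoff. With conclusive breakdowns, for instance, punishments unravel from the most optimistic beliefs downward.

The intuition turns on one number: the probability $\gamma$ that the belief stays strictly below its starting point over a random horizon. Let $\Delta$ be the period length, and consider a belief just above the cutoff at which experimentation ends. A player who shirks there observes one more round of the others' results, a gain of order $\Delta$. A player who conforms earns a surplus proportional to the remaining duration of experimentation, which is about $\Delta/\gamma$. If $\gamma=0$, conforming wins at every cutoff above the planner's. If $\gamma>0$, equating the two terms gives the best cutoff.

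HKR's proofs rest on closed-form value functions, which are unavailable here. We use fluctuation identities instead, and obtain punishments from a maximality argument.

Two limitations should be noted. Our results are asymptotic in $\Delta$. And our SSEs may involve mixed actions, whereas those of HKR are pure except under conclusive news.

The game originates with Bolton and Harris (1999), Keller, Rady and Cripps (2005) and Keller and Rady (2010), who study Markov equilibria. Cohen and Solan (2013) solve the single-agent Lévy problem when all jumps are good news. Heidhues, Rady and Strack (2015) and Renault, Solan and Vieille (2025) study non-Markovian play under conclusive good news, with a focus on private payoffs. To our knowledge, HKR's theorem is the most general earlier result on the present question.

From HKR we take the discretization, the two-state automata, and the idea of adding up incentive constraints at the lowest belief at which anyone experiments. Self-generation is due to Abreu, Pearce and Stacchetti (1990); see Cronshaw and Luenberger (1994) for SSEs. The solution of the stopping problem in Section 3 is due to Darling, Liggett and Taylor (1972) and Mordecki (2002); see also Alili and Kyprianou (2005).

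Sections 2–4 present the model, the efficient benchmark and the discrete game. Section 5 states the results, Section 6 gives the steps of the construction, and Section 7 concludes. Appendix A collects auxiliary results, and Appendix B contains the proofs.

## 2 The Model

Each of $N\ge2$ players has a safe and a risky arm and discounts at rate $r>0$. The safe arm pays $s$ per unit of time. The risky arms depend on a common state $\theta\in\{0,1\}$, with prior $p=\mathbb P(\theta=1)$. Given $\theta$, their cumulative payoffs are independent Lévy processes with Lévy measure $\nu_\theta$ and finite mean $m_\theta$ per unit of time. Actions and payoffs are public, and total payoffs are expressed in per-period units. We assume only that $m_0<s<m_1$.

From now on, $\mathbb P$ and $\mathbb E$ refer to **state 0**. Let $Z_t$ be the likelihood ratio of state 1 to state 0 for one arm observed on $[0,t]$, that is, the density of the absolutely continuous part. The function $\mathbb E\sqrt{Z_t}$ is multiplicative and nonincreasing in $t$. If it vanishes for $t>0$, any experiment reveals the state, and all equilibrium payoffs below converge to the full-information payoff. We set this trivial case aside.

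Otherwise $Z_t\to1$ in probability as $t\to0$. Then $L=\ln Z$ is a Lévy process $L^\circ$, with Lévy measure $\Pi$, that is sent to $-\infty$ at an independent exponential time $\zeta$ of rate $\lambda^-\ge0$. Moreover, $\mathbb EZ_t=e^{-\lambda^+t}$ for some $\lambda^+\ge0$, and $Z\not\equiv1$. Here $\lambda^-$ is the rate of conclusive bad news in state 0, and $\lambda^+$ is the rate of conclusive good news in state 1. "Compound Poisson" always means without drift, and includes the zero process.

For $p<1$, we represent the belief by $\omega$ and a payoff $V$ by $v$, where

$$
\omega=\frac{p}{1-p}\,\frac{m_1-s}{s-m_0},\qquad V=pm_1+(1-p)m_0+(1-p)(s-m_0)\,v. \tag{1}
$$

In these units the risky arm has flow payoff $0$, and the safe arm has flow payoff

$$c(\omega)=1-\omega.$$

A total experimentation time $t$ moves the belief to $\omega Z_t$. Expectations may be taken in state 0, because the mean of $(1-p_t)\psi(\omega Z_t)$ under the prior equals $(1-p)\,\mathbb E\psi(\omega Z_t)$. After conclusive good news, risky play yields the highest possible payoff and contributes nothing to $v$.

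## 3 Efficiency in Continuous Time

For $\alpha>0$, let $e_\alpha$ be an independent exponential time of rate $\alpha$, and define

$$
I_\alpha=\inf_{t\le e_\alpha}Z_t,\qquad \omega_\alpha=\mathbb EI_\alpha\in(0,1),\qquad v_\alpha(\omega)=\mathbb E\,(1-\omega I_\alpha/\omega_\alpha)^+. \tag{2}
$$

Let $\tau$ be a stopping time. On $\{\tau<e_\alpha\}$, the infimum of $Z$ over $[\tau,e_\alpha]$ is $Z_\tau$ times an independent copy of $I_\alpha$, and it is at least $I_\alpha$. Since $c(\omega)=\mathbb E[1-\omega I_\alpha/\omega_\alpha]$, we obtain

$$
\mathbb E\big[e^{-\alpha\tau}c(\omega Z_\tau)\big]-c(\omega)\le \mathbb E\big[\omega I_\alpha/\omega_\alpha-1;\ e_\alpha\le\tau\big]. \tag{3}
$$

Equality holds if $\tau$ is the first passage time below a cutoff. Hence $v_\alpha$ is the value of stopping with reward $c$ at discount rate $\alpha$, and $\omega_\alpha$ is the optimal cutoff. The function $v_\alpha$ is convex and nonincreasing, and $e^{-\alpha t}\,\mathbb Ev_\alpha(\omega Z_t)\le v_\alpha(\omega)$. The difference $v_\alpha-c$ is nondecreasing, and it vanishes exactly on $[0,\omega_\alpha]$.

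A single agent thus has value $v_r$ and cutoff $\omega_r$. A planner who maximizes the average payoff can experiment $N$ times as fast. With

$$q=r/N,$$

she has value $v_q$ and cutoff $\omega_q<\omega_r$ (Lemmas A.2 and A.5).

## 4 The Discrete Game

As in HKR, players choose arms at times $0,\Delta,2\Delta,\dots$ and observe a public randomization device before each choice. Beliefs follow Bayes' rule from observed payoffs after every history. An SSE is a PBE in which all players use the same, possibly mixed, action after every history.

Write $\delta=e^{-r\Delta}$ and $Q\psi(\omega)=\mathbb E\psi(\omega Z_\Delta)$. If $K$ players experiment, a continuation payoff $\psi$ has expectation $Q^K\psi$. More generally, let $y_K$ be a player's expected continuation payoff after $K$ experiments. When $K$ of her opponents experiment, she receives

$$
\delta y_{K+1}\ \text{ from the risky arm},\qquad (1-\delta)c+\delta y_K\ \text{ from the safe arm}. \tag{4}
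$$

Every PBE payoff satisfies $\max\{c,0\}\le v\le1$. By (1), locally uniform convergence of such payoffs in $\omega$ is equivalent to uniform convergence of $V$ on $[0,1]$.

## 5 Main Results

Define

$$
\gamma=\mathbb P\big(L_t<0\text{ for all }t\in(0,e_q]\big),\qquad J(\omega)=\lambda^+\omega+\int(v_r-c)(\omega e^y)\,\Pi(dy)\quad(\omega\le\omega_r).
$$

By the zero–one law, $\gamma=0$ exactly when $L$ visits $[0,\infty)$ at arbitrarily small positive times. The function $J$ is the flow benefit that a single agent with a pessimistic belief derives from another player's experiment.

Call the belief **rising** if $L^\circ$ is strictly increasing. This forces $\lambda^->0$. In that case, let

$$
\omega^\dagger=\frac{r+(N-1)\lambda^-}{r+N\lambda^-},\qquad
g(\omega)=\frac{\lambda^-}{r+\lambda^-}+\Big(\frac{N\lambda^-}{r+N\lambda^-}-\frac{\lambda^-}{r+\lambda^-}\Big)\,\mathbb Ee^{-(r+\lambda^-)T},
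$$

where $T=\inf\{t\ge0:\omega e^{L^\circ_t}\ge\omega^\dagger\}$. This is the payoff from experimenting alone up to $\omega^\dagger$, and jointly thereafter, until conclusive bad news arrives. If the belief is not rising, put $\omega^\dagger=\infty$.

**Theorem 1.** *(i) The equation*

$$
r\,(\omega/\omega_q-1)=(N-1)\,\gamma\,J(\omega) \tag{5}
$$

*has a unique solution $\hat\omega$ in $[\omega_q,\omega_r]$. As $\Delta\to0$, the supremum of average PBE payoffs and the supremum of SSE payoffs converge to the payoff of the common cutoff $\hat\omega$,*

$$
\hat v(\omega)=c(\omega)+\mathbb E\big[\omega I_q/\omega_q-1;\ \omega I_q\ge\hat\omega\big].
$$

*(ii) The infima of individual PBE payoffs, of average PBE payoffs and of SSE payoffs all converge to*

$$
\underline v=\begin{cases}\max\{c,g\}&\text{if the belief is rising,}\\ v_r&\text{otherwise.}\end{cases}
$$

*In the original units, the convergence in (i) and (ii) is uniform in $p\in[0,1]$.*

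*(iii) Efficiency obtains, that is, $\hat v=v_q$, if and only if*

$$
\gamma=0,\qquad\text{or}\qquad \lambda^+=0\ \text{ and }\ \Pi\big((\ln(\omega_r/\omega_q),\infty)\big)=0 .
$$

*At the other extreme, $\hat\omega=\omega_r$ if and only if $L^\circ$ is strictly decreasing.*

The condition $\gamma=0$ can be read off the primitives.

**Corollary 1.** *If the Brownian component is informative, or if $\nu_0-\nu_1$ has infinite total variation, then $\gamma=0$. Otherwise, let $d=(\nu_0-\nu_1)(\mathbb R)$. Then $\gamma=0$ if $d>0$, and $\gamma>0$ if $d<0$. If $d=0$, then $\gamma=0$ if and only if $\Pi$ is finite or*

$$
\int_{(0,1)}\frac{y\,\Pi(dy)}{\int_0^y\Pi((-\infty,-z))\,dz}=\infty .
$$

The first statement proves HKR's first conjecture. Breakdowns are more frequent in the bad state, so $d>0$, which proves the second. When $d<0$, Theorem 1(iii) is the criterion in their third.

HKR's theorem is a special case, since their beliefs are never rising. For their pure Poisson model, in their notation, $\omega_q=\mu_N/(1+\mu_N)$ and $\gamma=q/((\lambda_1-\lambda_0)\mu_N)$. Equation (5) then reduces to their cutoff equation.

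**Example.** Suppose all news is conclusive, with $\lambda^+,\lambda^->0$. Then $L^\circ_t=(\lambda^--\lambda^+)t$.

- If $\lambda^+>\lambda^-$, then $\hat\omega=\omega_r$. Cooperation does not extend the range of experimentation.
- If $\lambda^+\le\lambda^-$, efficiency obtains, although good news takes the belief to $p=1$. The third conjecture therefore fails here.
- If $\lambda^+<\lambda^-$, the belief is rising. The worst payoff exceeds $v_r$ wherever it exceeds $c$, and it equals the first best on $[\omega^\dagger,\infty)$.

## 6 Construction of Equilibria

Let $\underline\omega$ be the cutoff such that $\underline v=c$ on $[0,\underline\omega]$ and $\underline v>c$ above it. If the belief is not rising, $\underline\omega=\omega_r$. If it is rising, $I_\alpha$ takes only the values $0$ and $1$, so

$$
v_q=\max\{c,\bar g\},\qquad\text{where}\quad \bar g=1-\omega_q=Nc(\omega^\dagger).
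$$

In that case $g$ is continuous, nondecreasing, and equal to $\bar g$ exactly on $[\omega^\dagger,\infty)$. It follows that $\omega_q<\underline\omega<\min\{\omega_r,\omega^\dagger\}$.

### 6.1 Bounds on All Equilibria

**Proposition 1.** *Uniformly in $\omega$, every player receives at least $\underline v-o(1)$ in every PBE.*

**Proposition 2.** *Uniformly in $\omega$, the average payoff in every PBE is at most $\hat v+o(1)$.*

The next subsection shows that SSEs reach these bounds.

### 6.2 Strongly Symmetric Equilibria

Let $f\le F$ be Borel functions from $[0,\infty)$ to $[0,1]$. The pair $(f,F)$ **generates** $z$ at $\omega$ if there are numbers $y_K\in[Q^Kf(\omega),Q^KF(\omega)]$, $K=0,\dots,N$, for which the one-shot game (4) has a symmetric equilibrium with payoff $z$.

**Proposition 3.** *For each $\Delta$ there is a pair $(f,F)$ with the following properties.*

*(a) At each $\omega$, the least and greatest values that it generates are $f(\omega)$ and $F(\omega)$. Both are SSE payoffs.*

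*(b) Let $(f',F')$ be a pair with $f'\le f$ and $F'\ge F$. Suppose it generates a value at most $f'$ wherever $f'<f$, and a value at least $F'$ wherever $F'>F$. Then $(f',F')=(f,F)$.*

From now on, $(f,F)$ denotes this pair. The main step is to show that $f$ and $F$ stay apart as $\Delta\to0$, so that deviations can be punished.

**Proposition 4.** *On each compact subset of $(\underline\omega,\omega^\dagger)$, $F-f$ is bounded away from zero as $\Delta\to0$. For small $\Delta$, on such a set, $f\le\delta Qf$ and*

$$
\delta Q^NF\ge(1-\delta)c+\delta Q^{N-1}f. \tag{6}
$$

The proof uses a mixed action to open a gap just above $\underline\omega$. The gap then spreads to every belief from which that region can be reached. A rising belief never returns to it, which is why $\omega^\dagger$ appears.

**Proposition 5.** *For every $\varepsilon>0$ there is a continuous function $\varphi$ such that $f\le\varphi$ for small $\Delta$, $\varphi-c$ is nondecreasing, $\varphi=c$ on $[0,\underline\omega-\varepsilon]$, and $\underline v\le\varphi\le\underline v+\varepsilon(1+\omega)$.*

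**Proposition 6.** *Locally uniformly in $\omega$, $F\ge\hat v-o(1)$.*

## 7 Concluding Comments

Theorem 1 removes the distributional assumptions from HKR's theorem. A Brownian component turns out to be only one of several sources of efficiency. Frequent bad news has the same effect, and so does a profusion of small informative jumps.

The proofs use only the law of $L$. They therefore also cover public Lévy signals that accompany the use of the risky arm without entering payoffs.

We have not characterized the whole set of asymmetric equilibrium payoffs. Theorem 1(ii) supplies the individual punishment level that such a characterization would require.

## Appendix A: Auxiliary Results

Let $\gamma_\alpha$ be defined like $\gamma$, with $e_\alpha$ in place of $e_q$. For $u>0$, let

$$
I^u_\alpha=\min_{0\le j\le e_\alpha/u}Z_{ju},\qquad \gamma^u_\alpha=\mathbb P(L_{ju}<0\text{ for }1\le j\le e_\alpha/u).
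$$

The argument for (3) also applies on the grid. Stopping at the first $j$ with $\omega Z_{ju}\le k$, at discount rate $\alpha$, yields

$$
\mathbb E\big[1-\omega I^u_\alpha/\mathbb EI^u_\alpha;\ \omega I^u_\alpha\le k\big]. \tag{A.1}
$$

We shall also use the following fact. If $L^\circ$ is not compound Poisson, then for each $x$,

$$
\mathbb P(L^\circ_t=x)=0\quad\text{for almost every }t. \tag{A.2}
$$

With a Gaussian part or an infinite Lévy measure, the law of $L^\circ_t$ has no atoms (Sato, 1999, Theorem 27.4). In the remaining case the drift is nonzero, and only countably many $t$ are exceptional.

**Lemma A.1.** *(a) $I^u_\alpha\ge I_\alpha$, and $I^u_\alpha\to I_\alpha$ almost surely as $u\to0$. Moreover, $\mathbb E(1-\omega I^u_\alpha/\mathbb EI^u_\alpha)^+\to v_\alpha(\omega)$ uniformly in $\omega$, and $v_\alpha$ is continuous in $\alpha$ in the supremum norm.*

*(b) $\gamma^u_\alpha\,\mathbb P(I^u_\alpha=1)=1-e^{-\alpha u}$. Moreover, $\gamma^u_\alpha\ge\gamma_\alpha$ and $\gamma^u_\alpha\to\gamma_\alpha$. If $L^\circ$ is not compound Poisson, then $\gamma_\alpha=\mathbb P(L\le0\text{ on }[0,e_\alpha])$.*

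*(c) If $\gamma>0$, then $\mathbb P(L_t\ge0)\to0$ as $t\to0$, and $\sup_{x>0}\mathbb P(x\le I_q\le xe^\eta)\to0$ as $\eta\to0$.*

*Proof.* (a) Paths are right-continuous, and $e_\alpha$ is almost surely not a jump time. So $I_\alpha$ is the almost sure limit of $I^u_\alpha$. It is also the limit of $I_{\alpha'}$ as $\alpha'\to\alpha$, with the coupling $e_{\alpha'}=\alpha e_\alpha/\alpha'$. Where $I_\alpha=0$, the approximations eventually vanish. Uniformity follows from $|(1-\omega x)^+-(1-\omega x')^+|\le1-x/x'$ for $0<x\le x'$.

(b) Decompose the walk $(L_{ju})_{j\le e_\alpha/u}$ at its last maximum, and reverse time before it. This gives

$$
1=\gamma^u_\alpha\sum_{j\ge0}e^{-\alpha uj}\,\mathbb P(L_{iu}\ge0\text{ for }i\le j)=\frac{\gamma^u_\alpha\,\mathbb P(I^u_\alpha=1)}{1-e^{-\alpha u}}.
$$

Clearly $\gamma^u_\alpha\ge\gamma_\alpha$. In the compound Poisson case, $\gamma^u_\alpha\le\mathbb P(e_\alpha<u)+\mathbb P(L_u<0)\to0$.

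In the other case, right-continuity gives $\limsup\gamma^u_\alpha\le\mathbb P(L\le0\text{ on }[0,e_\alpha])$. By (A.2) and independence of increments, almost surely the set $\{t:\sup_{[t,t+h]}L^\circ=0\}$ is Lebesgue-null for every rational $h>0$. A path that is nonpositive on $[0,e_\alpha]$ and vanishes at an interior time would violate this. Also $\mathbb P(L_{e_\alpha}=0)=0$. So the upper bound equals $\gamma_\alpha$.

(c) By the zero–one law, $L$ is almost surely negative on some initial interval. This gives the first claim, and $\mathbb P(I_q=1)=0$. The strong Markov property at the first passage below $xe^{2\eta}$ bounds the probability in the second claim by $\mathbb P(I_q\ge e^{-2\eta})$, which tends to zero. ∎

**Lemma A.2.** *If $\alpha<\beta$, then $\omega_\alpha<\omega_\beta$ and $\alpha(1-\omega_\alpha)<\beta(1-\omega_\beta)$. If $\gamma>0$ and $L^\circ$ is not nonincreasing, then*

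$$
\omega_r/\omega_q-1>(N-1)\gamma(1-\omega_r).
$$

*Proof.* Let $M_\beta=\sup_{t\le e_\beta}Z_t$. Apply the Wiener–Hopf factorization (Kyprianou, 2014, Chapter 6) to $L^\circ$ at rate $\beta+\lambda^-$. It says that, on $\{I_\beta>0\}$, the ratio $Z_{e_\beta}/I_\beta$ is independent of $I_\beta$ and distributed as $M_\beta$.

The time $e_\alpha$ is distributed as $e_\beta$ followed, with probability $1-\alpha/\beta$, by an independent copy of $e_\alpha$. Hence, with $M_\beta$ and $I_\alpha$ independent,

$$
\omega_\beta-\omega_\alpha=\omega_\beta\,(1-\alpha/\beta)\,\mathbb E(1-M_\beta I_\alpha)^+. \tag{A.3}
$$

The expectation is positive, because $I_\alpha$ is arbitrarily small with positive probability. It is at most $1-\omega_\alpha$. Since $\omega_\beta<1$, the first two claims follow.

Now let $\gamma>0$, so that every $\gamma_\alpha$ is positive. Let $j$ be the first index with $Z_{ju}<1$. Then

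$$
\mathbb P(I^u_\alpha=1)=1-\mathbb Ee^{-\alpha uj},\qquad \mathbb EI^u_\alpha=\mathbb P(I^u_\alpha=1)+\mathbb E[e^{-\alpha uj}Z_{ju}]\,\mathbb EI^u_\alpha .
$$

With Lemma A.1(b), these identities give

$$
(1-e^{-\alpha u})\,(1/\mathbb EI^u_\alpha-1)/\gamma^u_\alpha=\mathbb E\big[e^{-\alpha uj}(1-Z_{ju})\big].
$$

The right side is nonincreasing in $\alpha$. Dividing by $u$ and letting $u\to0$ yields

$$
\gamma_r(1/\omega_q-1)\ge N\gamma\,(1/\omega_r-1).
$$

If $L^\circ$ is not nonincreasing, then $\mathbb P(M_r>1)>0$, so $\mathbb E(1-M_rI_q)^+>\gamma_r(1-\omega_q)$. By (A.3),

$$
\omega_r/\omega_q-1>(1-1/N)\,\omega_r\gamma_r(1/\omega_q-1)\ge(N-1)\gamma(1-\omega_r).\qquad∎
$$

**Lemma A.3.** *Let $\varphi$ be continuous, equal to $c$ on $[0,k]$, and such that $|\varphi-c|$ grows at most linearly. For $\omega<k$, as $t\to0$,*

$$
\frac{\mathbb E\varphi(\omega Z_t)-c(\omega)}{t}\to J_\varphi(\omega):=\lambda^+\omega+\int(\varphi-c)(\omega e^y)\,\Pi(dy).
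$$

*Proof.* We have $\mathbb Ec(\omega Z_t)-c(\omega)=\omega(1-e^{-\lambda^+t})$. For the remainder, we use that $t^{-1}\mathbb E\psi(Y_t)$ converges to the integral of $\psi$ against the Lévy measure of $Y$, whenever $\psi$ is bounded, continuous and zero near the origin (Sato, 1999, Corollary 8.9). Apply this to $\psi(y)=e^{-y}(\varphi-c)(\omega e^y)$ and to the exponential tilt of $L^\circ$, whose Lévy measure is $e^y\Pi(dy)$. ∎

**Lemma A.4.** *Suppose $L^\circ$ is neither compound Poisson nor nondecreasing. For all $x<0$ and $\eta>0$, there is a $t$ such that, with positive probability, $|L_t-x|<\eta$ and $L>x-\eta$ on $[0,t]$.*

*Proof.* We concatenate independent path segments of two kinds, each of positive probability.

By (A.2), there is a $z\neq0$ with $|z|\le\eta/2$ such that a segment can stay in $(-\eta/2,\eta/2)$ and end arbitrarily close to $z$. Next, let $y\le-1$ be a point in the support of $L^\circ$ at its first passage below $-1$. For any $\eta'>0$, a segment can stay above $y-\eta'$ and end within $\eta'$ of $y$.

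If $z<0$, use $n$ segments of the first kind, where $|nz-x|\le\eta/4$. If $z>0$, choose $m$ with $my<x$, and then $n$ with $|nz+my-x|\le\eta/4$. Use $n$ segments of the first kind followed by $m$ of the second. Finally, $\zeta$ is independent and exceeds the total length with positive probability. ∎

**Lemma A.5.** *Consider any strategy profile with prior $\omega$ and average payoff $\bar v$. Let $\sigma$ be the total time spent on risky arms, summed over players. There is a stopping time $\tau\le\sigma$, positive whenever someone experiments in the first period, such that*

$$
\bar v-c(\omega)\le\mathbb E\big[\omega I_q/\omega_q-1;\ e_q\le\tau\big].
$$

*Proof.* Let $K_t$ be the number of risky arms in use at time $t$, and let $U_t=\int_0^tK$. The sum of $K$ independent copies of $L$ has the law of $L$ run at speed $K$. So the belief process can be realized as $\omega Z_{U_t}$, with all randomizations included in the initial information. Safe play after conclusive good news only lowers payoffs. Therefore

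$$
\bar v\le\mathbb E\int_0^\infty re^{-rt}(1-K_t/N)\,c(\omega Z_{U_t})\,dt.
$$

Let $T'$ be a random time with hazard rate $r(1-K_t/N)$. Its conditional density is $r(1-K_t/N)e^{-rt+qU_t}$. With $\tau=U_{T'}$, the right side equals $\mathbb E[e^{-q\tau}c(\omega Z_\tau)]$. Now apply (3). ∎

## Appendix B: Proofs

### B.1 Main Results

**Proof of Theorem 1.** By Lemma A.3 and the inequality $e^{-rt}\mathbb Ev_r(\omega Z_t)\le v_r(\omega)$, we have $J\le rc$ below $\omega_r$. Monotone convergence extends this to $\omega_r$. Thus

$$
\Phi(\omega)=r(\omega/\omega_q-1)-(N-1)\gamma J(\omega)
$$

is finite, continuous and concave on $[0,\omega_r]$. It is negative on $[0,\omega_q)$. There are three cases.

- If $\gamma=0$, the only zero of $\Phi$ is $\omega_q$.
- If $L^\circ$ is strictly decreasing, then $\gamma=1$, $J=\lambda^+\omega$ and $\omega_\alpha=\alpha/(\alpha+\lambda^+)$. So $\Phi=(r+\lambda^+)\omega-r$, whose zero is $\omega_r$.
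- Otherwise, $\gamma>0$ and $L^\circ$ is not nonincreasing. Lemma A.2 and $J\le rc$ give $\Phi(\omega_r)>0$.

In each case $\Phi$ has a unique zero $\hat\omega$, is negative to its left, and is positive to its right. Also $\hat\omega=\omega_q$ if and only if $\gamma J(\omega_q)=0$. This proves (iii).

Part (i) now follows from Propositions 2, 3 and 6. Part (ii) follows from Propositions 1, 3 and 5. ∎

**Proof of Corollary 1.** Conclusive jumps form independent Poisson processes. After removing them, the likelihood ratio formula for Lévy processes applies (Sato, 1999, Theorems 33.1–33.2). It shows that $L^\circ$ has a Gaussian part exactly when the Brownian component is informative. It also shows that $\Pi$ is the image of $\nu_0$ under $\ln(d\nu_1/d\nu_0)$, restricted to finite nonzero values.

The total variation of $\nu_0-\nu_1$ is therefore $\lambda^++\lambda^-+\int|e^y-1|\,\Pi(dy)$. Hence $L^\circ$ has unbounded variation exactly in the first two cases of the corollary. Otherwise, the identity $\mathbb EZ_t=e^{-\lambda^+t}$ shows that its drift is $d$.

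If $L^\circ$ is compound Poisson, then $\gamma=0$. If not, Lemma A.1(b) shows that $\gamma=0$ exactly when $L^\circ$ enters $(0,\infty)$ immediately. By results of Rogozin and Bertoin (Kyprianou, 2014, Theorem 6.5), this happens exactly when $L^\circ$ has unbounded variation, or bounded variation and positive drift, or bounded variation, zero drift and the stated integral diverges. ∎

### B.2 Bounds on All Equilibria (Propositions 1–2)

**Proof of Proposition 1.** A player can ignore her opponents and follow a cutoff rule based on her own results. By (A.1), this secures

$$
w^\Delta(\omega)=\mathbb E\big(1-\omega I^\Delta_r/\mathbb EI^\Delta_r\big)^+ .
$$

This function converges uniformly to $v_r$, which settles the case in which the belief is not rising.

Now let the belief be rising. Let $b^\Delta$ be the supremum of the beliefs at which some PBE has safe play with positive probability in the first period. It is finite, because (4) makes the risky arm strictly better when $\omega>1/(1-\delta)$.

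Above $b^\Delta$, everyone experiments until conclusive bad news arrives. With $\rho=e^{-\lambda^-\Delta}$, the resulting payoff is $y_0=\delta(1-\rho^N)/(1-\delta\rho^N)$. Put $y_K=1-\rho^K(1-y_0)$. This sequence is increasing and concave in $K$, and $\delta y_N=y_0$.

Suppose that $b^\Delta>0$ and $(1-\delta)c(b^\Delta)<\delta(y_N-y_{N-1})$. Then, at $b^\Delta$ and nearby,

$$
(1-\delta)c+\delta y_K<\delta y_{K+1}\qquad\text{for all }K\le N-1. \tag{B.1}
$$

Fix $\Delta$, and let $\omega\le b^\Delta$ approach or equal $b^\Delta$. After $K\ge1$ experiments, the belief is $0$ or above $b^\Delta$ with probability tending to one. So each player's expected continuation payoff is $y_K+o(1)$.

Let $z$ be the supremum of individual PBE payoffs at $\omega$. By (4) and (B.1),

$$
z\le\max\{y_0+o(1),\ (1-\delta)c+\delta z\}.
$$

Inequality (B.1) for $K=0$ gives $c<y_0$, so $z\le y_0+o(1)$. By (B.1), the risky arm is then strictly better whatever the others do. This contradicts the definition of $b^\Delta$.

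Since $\delta(y_N-y_{N-1})/(1-\delta)\to c(\omega^\dagger)$ as $\Delta\to0$, we conclude that $\limsup b^\Delta\le\omega^\dagger$.

Fix $\eta>0$, and let $T_\eta$ be defined like $T$, with $\omega^\dagger+\eta$ in place of $\omega^\dagger$. Let a player experiment until conclusive bad news arrives. Information then accrues at speed at least $1$. For small $\Delta$, it accrues at speed $N$ from the first period that starts above $\omega^\dagger+\eta$. Her payoff is therefore at least

$$
\delta^2\,\mathbb E\exp\Big(-r\big[\min\{\zeta,T_\eta\}+(\zeta-T_\eta)^+/N\big]\Big).
$$

With $T$ in place of $T_\eta$, the expectation equals $g(\omega)$. Because $L^\circ$ is strictly increasing, $T_\eta-T\to0$ in probability as $\eta\to0$, uniformly in $\omega$. The player can also secure $c$. ∎

For Proposition 2, we first bound the duration of experimentation near a cutoff.

**Lemma B.1.** *Let $\gamma>0$. Consider profiles in which nobody experiments in a period that begins below $k>0$, and $K\ge1$ players experiment in the first period. For priors $\omega\ge k$ sufficiently close to $k$, given $\Delta$,*

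$$
\mathbb P(e_q\le\sigma)\le qK\Delta/\gamma+o(\Delta),
$$

*where the error does not depend on $k$ or on the profile.*

*Proof.* Measure time by total experimentation, so that a period lasts at most $N\Delta$. Let $h(y)=\mathbb P(I_q\ge e^{-y})$. This function is nondecreasing and right-continuous, and it vanishes for $y<0$.

Consider plans that start at a belief of at most $k$, experiment for an initial time $u\in(0,N\Delta]$, and obey the restriction thereafter. Let $D$ be the supremum of $\mathbb P(e_q\le\sigma)$ over these plans.

Apply the strong Markov property at the first passage below $k$. It shows that a plan starting a period at $ke^y$ has $\mathbb P(e_q\le\sigma)\le h(y)+D\,\mathbf 1_{y\ge0}$. Hence a plan that starts from $ke^y$ with an initial run of length $u$ satisfies

$$
\mathbb P(e_q\le\sigma)\le1-e^{-qu}+e^{-qu}\,\mathbb Eh(y+L_u)+D\,\mathbb P(y+L_u\ge0).
$$

The right side is nondecreasing and right-continuous in $y$. At $y=0$, the terms not involving $D$ add up to the probability that $L\ge0$ on $[u,e_q]$. This is at most $\mathbb P(I^u_q=1)\le qu/\gamma$, by Lemma A.1(b).

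Lemma A.1(c) now gives $D\le r\Delta/\gamma+o(1)D$, so $D=O(\Delta)$. Take $u=K\Delta$ and let $y\downarrow0$. ∎

**Proof of Proposition 2.** Lemma A.5 gives $\bar v\le v_q$. So we may assume that $\hat\omega>\omega_q$, and hence that $\gamma>0$.

Let $k^\Delta$ be the infimum of the beliefs at which some PBE has experimentation with positive probability in the first period. Below $\omega_q$, such experimentation would give $\bar v<c$ by Lemma A.5. Thus $k^\Delta\ge\omega_q$.

*Step 1: $\liminf k^\Delta\ge\hat\omega$.* Suppose that $k^\Delta\to k<\hat\omega$ along a sequence. Choose PBEs with first-period experimentation, at priors $\omega\to k$ close enough to $k^\Delta$ for Lemma B.1 to apply. Condition on the first public draw.

Let $S$ be the random set of players who experiment in the first period. Let $X_n(S)$ be player $n$'s payoff given $S$. Deviating to the safe arm is unprofitable, so

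$$
\mathbb E\sum_n\big[X_n(S)-X_n(S\setminus\{n\})\big]\ge0.
$$

The sum vanishes when $S$ is empty. Some set $S$ of size $K\ge1$ therefore satisfies

$$
\sum_n\big[X_n(S)-c\big]\ge\sum_n\big[X_n(S\setminus\{n\})-c\big]. \tag{B.2}
$$

By Lemmas A.5 and B.1, and because $I_q\le1$, the left side is at most

$$
rK\Delta\,(k/\omega_q-1)/\gamma+o(\Delta).
$$

Continuation payoffs are at least $w^\Delta$. So the right side is at least

$$
\delta K\,(Q^{K-1}w^\Delta-c)+\delta(N-K)(Q^Kw^\Delta-c).
$$

Each $Q^jw^\Delta-c$ is nondecreasing, so we may evaluate it at a fixed $k'<k$. The difference $w^\Delta-v_r$ vanishes on $[0,\omega_r]$ and tends to zero uniformly. Also $\mathbb P(k'Z_{j\Delta}>\omega_r)=O(\Delta)$. Lemma A.3 therefore gives $(Q^jw^\Delta-c)(k')=j\Delta J(k')+o(\Delta)$.

The right side of (B.2) is thus at least $K(N-1)\Delta J(k')+o(\Delta)$. Letting $\Delta\to0$ and then $k'\uparrow k$ gives $\Phi(k)\ge0$, a contradiction.

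*Step 2: the payoff bound.* Fix $k_2<k_1<\hat\omega$. For small $\Delta$, nobody experiments in a period that begins below $k_1$.

Suppose that $e_q\le\sigma$ and $\omega I_q<k_2$. Then, within time $N\Delta$ of the first passage below $k_2$, either $e_q$ occurs or $Z$ rises by a factor of at least $k_1/k_2$. This has probability $o(1)$, uniformly in $\omega$. By Lemma A.5,

$$
\bar v-c\le\mathbb E\big[(\omega I_q/\omega_q-1)^+;\ \omega I_q\ge k_2\big]+o(1).
$$

Let $k_2\uparrow\hat\omega$ and use Lemma A.1(c). ∎

### B.3 Strongly Symmetric Equilibria (Propositions 3–6)

**Proof of Proposition 3.** Start from $(f_0,F_0)=(0,1)$. Let $f_{n+1}$ and $F_{n+1}$ be the least and greatest values generated by $(f_n,F_n)$.

A finite symmetric game has a symmetric equilibrium, and the equilibrium correspondence has a closed graph. So these extrema exist and are semicontinuous in the vector $(c,(Q^Kf_n,Q^KF_n)_K)$. They are therefore Borel in $\omega$. By (4), they lie in $[0,1]$.

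A wider pair generates more values, so the intervals $[f_n,F_n]$ are nested. Let $[f,F]$ be their limit. By bounded convergence and the closed graph, $(f,F)$ generates both endpoints. By monotonicity, it generates nothing outside them.

Select the generating actions and numbers $y_K$ measurably, using the Kuratowski–Ryll-Nardzewski theorem. Consider an automaton whose two states promise $f$ and $F$. After $K$ experiments, the public device chooses the next state with the probabilities that make the expected continuation payoff equal to $y_K$. At $p=1$, everyone plays risky. The promises are kept, and no one-shot deviation pays. This proves (a).

A pair as in (b) generates, at every belief, a value at most $f'$ and a value at least $F'$. By induction, it lies inside every $[f_n,F_n]$. ∎

Write $G=F-f$. By Proposition 1 and Lemma A.5, $\underline v-o(1)\le f\le F\le v_q$. As $\underline v$ is continuous, it follows that

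$$
\delta Qf-c\ \text{ is bounded away from zero on each }[\underline\omega+\eta,\infty)\text{ for small }\Delta. \tag{B.3}
$$

Let

$$
a_K=\delta Q^{K+1}f-\delta Q^Kf-(1-\delta)c
$$

be the advantage of the risky arm when $K$ opponents experiment and the continuation payoff is always $f$.

The two pure actions give the following implications. If $(1-\delta)c+\delta F\ge\delta Qf$, then safe play generates $\max\{(1-\delta)c+\delta f,\ \delta Qf\}$. Hence

$$
(1-\delta)c+\delta F\ge\delta Qf\quad\Longrightarrow\quad f\le\max\{c,\delta Qf\}. \tag{B.4}
$$

Inequality (6) reads $\delta Q^NG+a_{N-1}\ge0$. When it holds, risky play generates both $\delta Q^NF$ and $\max\{\delta Q^Nf,\ (1-\delta)c+\delta Q^{N-1}f\}$. Hence

$$
(6)\quad\Longrightarrow\quad F\ge\delta Q^NF\ \text{ and }\ f\le\delta Q^Nf+\max\{-a_{N-1},0\}. \tag{B.5}
$$

**Lemma B.2.** *(a) $a_0\ge0$ wherever $f>c$ or $\delta Qf\ge c$. Everywhere, $a_0\ge-(1-\delta)$ and $a_K\ge Q^Ka_0$.*

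*(b) Uniformly on each $[\underline\omega+\eta,\infty)$, we have $a_K\ge-o(\Delta)$ for $K\le N-1$, and $G\ge\delta Q^NG-o(\Delta)$.*

*Proof.* (a) If the premise of (B.4) fails, then $a_0>0$. If it holds and $\delta Qf\ge c$, then $f\le\delta Qf$, so $a_0\ge(1-\delta)(\delta Qf-c)\ge0$. In the remaining case, $f=c$ and $a_0=\delta Qf-c\ge\delta Qc-c\ge-(1-\delta)$, because $Qc\ge c$. Finally, $a_K=Q^Ka_0+(1-\delta)(Q^Kc-c)$.

(b) By (B.3), $a_0\ge0$ above $\underline\omega+\eta/2$. From beliefs above $\underline\omega+\eta$, one period leads below that level with probability $o(1)$. So (a) gives the first claim. If (6) holds, the second claim follows from (B.5). If (6) fails, then $\delta Q^NG<-a_{N-1}\le o(\Delta)$, while $G\ge0$. ∎

**Proof of Proposition 4.** Let $O=\{\omega>\underline\omega:v_q(\omega)<Nc(\omega)\}$. If the belief is rising, then $O=(\underline\omega,\omega^\dagger)$. Otherwise, $O$ contains an interval $(\omega_r,\omega_r+\eta)$, because Lemma A.2 gives $v_q(\omega_r)\le1-\omega_q<N(1-\omega_r)$. Note that $c>0$ on $O$.

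*Step 1: on each compact subset of $O$, $f\le\delta Qf$ for small $\Delta$.* Fix $\omega$ in the compact set, and put $h=\delta Qf(\omega)$. Then $h\le v_q(\omega)$. Suppose that $f(\omega)>h$.

Consider the game (4) with $y_0=h$ and $y_K=Q^Kf(\omega)$ for $K\ge1$. If no opponent experiments, the advantage of the risky arm is $(1-\delta)(h-c)$. By (B.3), this is at least a positive constant times $\Delta$. If $K\ge1$ opponents experiment, the advantage is $a_K\ge-o(\Delta)$. In any symmetric equilibrium, the probability $\pi$ of risky play therefore tends to one, uniformly on the compact set.

The risky arm pays

$$
\delta Q^{K+1}f=h+\sum_{j=1}^K\big[a_j+(1-\delta)c\big].
$$

So the equilibrium payoff satisfies $z\ge h+(N-1)(1-\delta)c-o(\Delta)$. Consequently,

$$
(1-\delta)c+\delta z-h\ge(1-\delta)(Nc-h)-o(\Delta)>0.
$$

Widen $(f,F)$ at the single point $\omega$, to $f'(\omega)=h$ and $F'(\omega)=\max\{F(\omega),z\}$. The widened pair generates $z$. It also generates $h$, through safe play with $y_1=Qf(\omega)$ and with $y_0\in[h,z]$ chosen so that $(1-\delta)c+\delta y_0=h$. This contradicts Proposition 3(b).

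*Step 2: $G$ is bounded away from zero on compact subsets of $O$.* By Step 1 and (B.3), $a_0\ge(1-\delta)(\delta Qf-c)$ is at least a positive constant times $\Delta$ on each such subset. Apply this on a slightly larger subset and use Lemma B.2(a). This gives $a_{N-1}>0$, so (6) holds and $F\ge\delta Q^NF$. Also

$$
f\le\delta Qf\le\delta Q^Nf-(N-1)(1-\delta)c+o(\Delta).
$$

Thus $G\ge\delta Q^NG+C\Delta$, with $C>0$, on any compact subset of $O$.

Iterate this inequality on a compact neighborhood of the given set, until the belief leaves that neighborhood. The belief stays in it for some fixed positive time with probability at least $1/2$. The claim follows. This establishes the gap when the belief is rising.

*Step 3: $L^\circ$ is neither strictly increasing nor compound Poisson.* Then $L^\circ$ is not nondecreasing. Fix $\omega_0>\omega_r$ outside $O$. Choose $\omega_*<\omega_0$ and $\eta>0$ such that $[\omega_*e^{-3\eta},\omega_*e^{3\eta}]\subset O$. Apply Lemma A.4 with $x=\ln(\omega_*/\omega_0)$, and let $n=\lfloor t/(N\Delta)\rfloor$.

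Start from any belief within a factor $e^{\eta}$ of $\omega_0$, and let all players experiment for $n$ periods. With probability bounded away from zero, the belief stays above $\omega_*e^{-3\eta}$ and ends in the chosen interval. Iterate Lemma B.2(b) until period $n$ or until the belief falls below $\omega_*e^{-3\eta}$. The accumulated error is $o(1)$. Step 2 then bounds $G$ away from zero near $\omega_0$, and compactness completes this case.

*Step 4: $L^\circ$ is compound Poisson.* Let $\beta>0$ be the total jump rate of $L$, including the jump to $-\infty$. Let $R\psi(\omega)$ be the mean of $\psi$ after one jump. Fix $\omega$ in a compact subset of $(\omega_r,\infty)$, and let $f^z$ be $f$ with its value at $\omega$ replaced by $z\in[0,1]$. Then

$$
\delta Q^Kf^z(\omega)=z+\Delta(r+K\beta)(z_K-z)+O(\Delta^2),\qquad z_K=\frac{K\beta\,Rf(\omega)}{r+K\beta}.
$$

The single agent does not stop before the first jump, so $v_r(\omega)=\beta Rv_r(\omega)/(r+\beta)$. Hence $z_1\ge v_r(\omega)-o(1)$. It follows that $z_1-c$ and $z_N-z_1$ are bounded away from zero.

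Let $z^-=(2z_1+z_N)/3$ and $z^+=(z_1+2z_N)/3$. Widen $(f,F)$ at $\omega$ so as to contain $[z^-,z^+]$. For small $\Delta$, the widened pair generates the following values.

- Risky play, with $y_N=Q^Nf^{z^+}$ and $y_{N-1}=Q^{N-1}f^{z^-}$, generates a value of at least $z^+$. A deviation yields only $z^-+O(\Delta)$.
- Safe play, with $y_1=Qf^{z^-}$ and $y_0=(z^--(1-\delta)c)/\delta$, generates $z^-$. A deviation yields at most $z^-$.

By Proposition 3(b), $G(\omega)\ge z^+-z^-$.

*Step 5: the two inequalities.* If the premise of (B.4) holds, then $f\le\delta Qf$ by (B.3). If it fails, then $\delta Qf>f+\delta G-(1-\delta)(f-c)>f$ for small $\Delta$.

The gap holds on a neighborhood of the given compact set, so $Q^NG$ is bounded away from zero there. Since $a_{N-1}\ge-o(\Delta)$, inequality (6) follows. ∎

**Proof of Proposition 5.** We construct $\varphi\ge\underline v$, together with $b<\omega^\dagger$ and $\eta,C>0$, such that for small $\Delta$:

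1. $f\le\varphi$ at $0$ and on $[b,\infty)$;
2. $\delta Q\varphi\le\varphi$;
3. $\delta(Q\varphi-\varphi)\le(1-\delta)c-C\Delta$ on $(0,\underline\omega+\eta]$.

These properties imply $f\le\varphi$. Indeed, suppose that $D=\sup(f-\varphi)>0$, and take any belief with $f>\varphi$. If it lies in $[\underline\omega+\eta,b]$, Proposition 4 and property 2 give $f-\varphi\le\delta D$. If it lies below $\underline\omega+\eta$, then $f>c$, so $a_0\ge0$. Property 3 then gives $\delta(f-\varphi)\le\delta D-C\Delta$. Taking the supremum yields $D<D$.

*The belief is not rising.* Take $\alpha<r$ close to $r$, then $\varepsilon'>0$ small, and set

$$
\varphi(\omega)=v_\alpha\big((1+\varepsilon')\omega\big)+\varepsilon'\omega .
$$

Then $\varphi(\omega)-c(\omega)=(v_\alpha-c)((1+\varepsilon')\omega)$. With Lemma A.1(a), this gives the properties of $\varphi$ stated in the proposition.

Property 1 holds with $b=1/\varepsilon'$. Property 2 follows from $Q\varphi\le e^{\alpha\Delta}\varphi$. For small $\varepsilon'$, Lemma A.2 gives

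$$
\alpha\varphi(\omega_r)\le\alpha(1-\omega_\alpha+\varepsilon')<rc(\omega_r).
$$

The ratio $\varphi/c$ is nondecreasing on $[0,1)$. So $\alpha\varphi<rc$ on some interval $[0,\omega_r+\eta]$, and property 3 follows.

*The belief is rising.* Take $\varepsilon'\le\varepsilon$ small. Set $\varphi=\max\{c,g+\varepsilon'\}$ on $(0,\infty)$ and $\varphi(0)=1$. The properties stated in the proposition are immediate. Property 1 holds for $b$ close to $\omega^\dagger$, because $f\le v_q=\bar g$ there.

Put $g(0)=1$ and $\rho=e^{-\lambda^-\Delta}$. We have $\delta Qg\le g$. Indeed, the first term of $g$, extended by $1$ at zero, is the payoff from experimenting alone until conclusive bad news arrives. The second term, extended by $0$, is a discounted first-passage functional. Each satisfies the inequality by the Markov property.

The function $\varphi-g$ vanishes at zero. On $(0,\infty)$ it is nonincreasing and at least $\varepsilon'$. Hence $\delta Q\varphi\le\varphi-(1-\delta\rho)\varepsilon'$ on $(0,\infty)$, which gives property 2. On $(0,\underline\omega+\eta]$ it gives

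$$
\delta(Q\varphi-\varphi)-(1-\delta)c\le(1-\delta)\,(g-c)(\underline\omega+\eta)-\delta(1-\rho)\varepsilon'.
$$

Since $(g-c)(\underline\omega)=0$, property 3 holds for small $\eta$. ∎

**Proof of Proposition 6.** Fix $k>\hat\omega$ close to $\hat\omega$, with $k<\underline\omega$ if $\hat\omega<\underline\omega$. Fix $\varepsilon>0$ small enough that $(1-\varepsilon)k>\omega_q$. Write $\tilde I=I^{N\Delta}_q$ and $\tilde\omega=\mathbb E\tilde I$, and define

$$
H(\omega)=\mathbb E\big[1-(1-\varepsilon)\omega\tilde I/\tilde\omega;\ \omega\tilde I\le k\big]-\varepsilon\omega .
$$

Then

$$
H(\omega)-c(\omega)=\mathbb E\big[(1-\varepsilon)\omega\tilde I/\tilde\omega-1;\ \omega\tilde I>k\big]. \tag{B.6}
$$

For small $\Delta$, this is nonnegative and nondecreasing in $\omega$.

By (A.1), the first term of $H$ is the value of stopping at the cutoff $k$ with reward $c((1-\varepsilon)\omega)$. Also $Q$ does not increase the function $\omega\mapsto\omega$. Hence $H\le\delta Q^NH$ on $(k,\infty)$.

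We claim that $F\ge H$ for small $\Delta$. By Proposition 3(b), it suffices to show that risky play is an equilibrium wherever $H>F$, with $y_N=Q^N\max\{F,H\}$ and $y_{N-1}=Q^{N-1}f$. Its payoff is then at least $\delta Q^NH\ge H$.

*Extreme beliefs.* On $[0,k]$, we have $H=c\le F$. Also $H\le F$ on $[b,\infty)$ for some $b<\omega^\dagger$. If the belief is not rising, take $b=1/\varepsilon$. If it is rising, take $b$ close to $\omega^\dagger$, and use $H\le\bar g-\varepsilon\omega$ together with $F\ge g-o(1)$.

*Beliefs above $\underline\omega$.* On any interval $[\underline\omega+\eta,b]$, risky play is an equilibrium by (6). If $\hat\omega=\underline\omega$, this proves the claim.

*The remaining beliefs.* Let $\hat\omega<k<\underline\omega$. Since $\Phi(k)>0$, for small $\varepsilon$ there is a $k'\in(k,\underline\omega)$ with

$$
r\big((1-\varepsilon)k/\omega_q-1\big)>(N-1)\gamma J(k'). \tag{B.7}
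$$

Put $\chi=\mathbb E[(1-\varepsilon)k'I_q/\omega_q-1;\ k'I_q>k]$, which is positive. Choose $\varphi$ from Proposition 5 so close to $\underline v$ that three conditions hold:

- $\varphi=c$ on a neighborhood of $[0,k']$.
- Inequality (B.7) holds with $J_\varphi$ in place of $J$. This follows from dominated convergence if $\gamma>0$, and is trivial if $\gamma=0$.
- $(\varphi-c)(\underline\omega+\eta)<\chi/2$ for some $\eta>0$.

A deviation to the safe arm yields at most $c+(Q^{N-1}\varphi-c)$, and the term in parentheses is nondecreasing in $\omega$.

On $[k',\underline\omega+\eta]$, that term is at most $\chi/2+o(1)$. By (B.6), $H-c\ge\chi-o(1)$ there.

On $(k,k']$, Lemma A.3 bounds that term by $(N-1)\Delta J_\varphi(k')+o(\Delta)$. By (B.6) and Lemma A.1(b),

$$
H-c\ge\Big(\frac{(1-\varepsilon)k}{\tilde\omega}-1\Big)\mathbb P(\tilde I=1)=\Big(\frac{(1-\varepsilon)k}{\tilde\omega}-1\Big)\frac{1-\delta}{\gamma^{N\Delta}_q}.
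$$

Since $\tilde\omega\to\omega_q$ and $\gamma^{N\Delta}_q\to\gamma$, inequality (B.7) shows that the deviation is unprofitable for small $\Delta$. This proves the claim.

Finally, (B.6) and $\tilde I\ge I_q$ give

$$
\hat v(\omega)-F(\omega)\le\big(\varepsilon+o(1)\big)\frac{\omega}{\omega_q}+\Big(\frac{k}{\omega_q}-1\Big)\,\mathbb P(\hat\omega\le\omega I_q\le k).
$$

Let $\Delta\to0$, then $\varepsilon\to0$, and then $k\downarrow\hat\omega$. If $\hat\omega=\omega_q$, the first factor of the last term tends to zero. Otherwise $\gamma>0$, and the second factor tends to zero uniformly by Lemma A.1(c). ∎
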